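\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newcommand{\dt}{\Delta t}
\newcommand{\DtFE}{\Delta t_{\textup{FE}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FE}{\mathcal{E}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Necessary and Sufficient Conditions and Optimal Time-Steps for Strong Stability Preserving Integrating Factor Runge--Kutta Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
{\bf Abstract.} For problems with a stiff linear component and a non-stiff nonlinear one, strong stability preserving (SSP) methods are wanted whose time-step does not depend on the linear component. Isherwood, Grant and Gottlieb showed that an integrating factor method has this property if it is built on an explicit SSP Runge--Kutta method with non-decreasing abscissas. We prove the converse among all Runge--Kutta type methods that are explicit in the nonlinear term and have analytic functions of the linear operator as coefficients. From order three on, these integrating factor methods are the only SSP methods in the class, and their time-step bound is exact. Exponential time differencing methods are never SSP in this sense. We then study the best time-step with $s$ stages. At order three we determine the optimal SSP coefficient for $s=6$ and every $s\ge 8$, and find that ordering the abscissas costs nothing. At order four we show that for all large $s$ the optimal SSP coefficient lies between $s-1.386\sqrt s$ and $s-1.35\sqrt s$, with or without ordered abscissas. In particular the effective SSP coefficient of the optimal fourth order methods tends to one.
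}

\section{Introduction}

Spatial discretizations of hyperbolic conservation laws are commonly designed so that a forward Euler step does not increase some convex functional $\|\cdot\|$, such as the total variation or the maximum norm. Strong stability preserving (SSP) time discretizations \cite{SO88,GKS} carry this property over to higher order. Their cost is governed by the time-step they allow. This paper asks how large that step can be when part of the problem is linear and stiff.

\subsection{Background}

If forward Euler is strongly stable for $\dt\le\DtFE$, then an SSP Runge--Kutta method is strongly stable for $\dt\le\C\DtFE$, where $\C$ is its SSP coefficient. This bound is sharp for irreducible methods \cite{K91,FS04,Sp07}. An explicit method with $s$ stages has $\C\le s$, and $\C/s$ is called the effective SSP coefficient. Kraaijevanger \cite{K86} obtained finer upper bounds from linear problems. Ketcheson \cite{Ke08} showed that the third order bound is attained when $s$ is a square, and computed optimized third and fourth order methods for other moderate values of $s$. The optimal coefficients of implicit methods of orders two and three were established recently in \cite{WYZ,GGH}. They are at most $2s$, so implicit methods do not remove the restriction.

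\subsection{SSP integrating factor Runge--Kutta methods}

Consider the system
\begin{equation}\label{ode}
u_t=Lu+N(u),
\end{equation}
where the matrix $L$ and the operator $N$ satisfy, for all $u$,
\begin{align}
\|e^{\tau L}u\|&\le\|u\| &&\text{for } \tau\ge0, \label{condL}\\
\|u+\dt N(u)\|&\le\|u\| &&\text{for } 0\le\dt\le\DtFE. \label{condN}
\end{align}
An integrating factor method \cite{Lawson} applies a Runge--Kutta method to the equation for $e^{-tL}u$. The main theorem of Isherwood, Grant and Gottlieb \cite[Theorem 2]{IGG} states that if the Runge--Kutta method is explicit and has non-decreasing abscissas, then $\|u^{n+1}\|\le\|u^n\|$ for $\dt\le\C\DtFE$, however stiff $L$ may be. They proved optimality for the second order methods and for a three stage third order method, and they optimized numerically up to ten stages. Their experiments show a loss of strong stability for decreasing abscissas and for the exponential time differencing (ETD) methods of \cite{CM}.

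Later work allowed decreasing abscissas by adding a downwind operator \cite{IGGdown}, treated two-step methods \cite{IGGtwo}, and applied the same sufficient condition to maximum bound principles \cite{JLQY}. To our knowledge two questions have remained open. Is the condition necessary, or could other functions of $L$ do better? And what is the best time-step for a general number of stages?

We answer the first question completely. For the second, let $\C^+_{s,p}$ be the best SSP coefficient with $s$ stages, order $p$ and non-decreasing abscissas, and let $\C_{s,p}$ be the best one with no condition on the abscissas. We prove that
\begin{gather*}
\C^+_{s,3}=\C_{s,3}=R_s\qquad\text{for $s=6$ and all $s\ge8$},\\
s-1.386\sqrt s\le\C^+_{s,4}\le\C_{s,4}\le s-1.35\sqrt s\qquad\text{for all large $s$},
\end{gather*}
where $R_s$ is the root of an explicit cubic and $|R_s-(s-\sqrt s)|<\frac12$. As far as we know, the fourth order bounds, and the third order formula for general $s$, are new for ordinary Runge--Kutta methods too.

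Section \ref{sec:review} recalls the facts about Runge--Kutta methods that we use. Section \ref{sec:char} characterizes the methods that are SSP for \eqref{ode}. Section \ref{sec:opt} restates the optimization problem in terms of a Markov chain, and Section \ref{sec:methods} uses this form to prove the third and fourth order results. Section \ref{sec:concl} lists what remains open.

\medskip
\noindent{\bf Note:} We use the following notation.

\smallskip
\noindent\begin{tabular}{|ll|}\hline
$\C(\mS)$ & SSP coefficient of the Runge--Kutta method with coefficients $\mS$.\\
$\C^*$ & SSP coefficient of a method for \eqref{ode}, uniform in $L$.\\
$\FE$ & the forward Euler step of size $\dt/r$.\\
$\ve$, $\vc\cdot\vc$, $t_+$ & vector of ones, componentwise product, $\max(t,0)$.\\ \hline
\end{tabular}

\section{A review of explicit SSP Runge--Kutta methods}\label{sec:review}

We write an explicit $s$-stage method for $u_t=F(u)$ as
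\[
u^{(i)}=u^n+\dt\sum_{j<i}a_{ij}F(u^{(j)}),\quad 1\le i\le s+1,\qquad u^{n+1}=u^{(s+1)}.
\]
The strictly lower triangular matrix $\mS=(a_{ij})$ has size $s+1$. It contains the Butcher matrix $\mA$ and the weights $b_j=a_{s+1,j}$, and the abscissas are $c_i=\sum_j a_{ij}$. For $r>0$ put $\mP=(I+r\mS)^{-1}r\mS$ and $P_{i0}=((I+r\mS)^{-1}\ve)_i$. The method then takes the canonical Shu--Osher form
\begin{equation}\label{SO}
u^{(i)}=P_{i0}u^n+\sum_{1\le j<i}P_{ij}\,\FE(u^{(j)}),\qquad \FE(u)=u+\frac{\dt}{r}F(u),\qquad\sum_{0\le j<i}P_{ij}=1.
\end{equation}
All the coefficients in \eqref{SO} are non-negative exactly when $r\le\C(\mS)$ \cite{K91,GKS}.

Let $\C_{s,p}$ be the supremum of $\C(\mS)$ over explicit methods of order at least $p$ with at most $s$ stages. Let $\C^+_{s,p}$ be the supremum over those that also satisfy $c_1\le\dots\le c_s\le1$. Unused stages can always be added, so upper bounds on $\C_{s,p}$ need only be proved for exactly $s$ stages. It is known that $\C^+_{s,2}=\C_{s,2}=s-1$ \cite{GKS,IGG} and that $\C_{s,p}=0$ for $p\ge5$ \cite{K91}.

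\section{Necessary and sufficient conditions for strong stability preservation}\label{sec:char}

We consider all methods for \eqref{ode} of the form
\begin{equation}\label{gen}
u^{(i)}=\chi_i(\dt L)u^n+\dt\sum_{j<i}a_{ij}(\dt L)N(u^{(j)}),\quad1\le i\le s+1,\qquad u^{n+1}=u^{(s+1)}.
\end{equation}
The functions $\chi_i$ and $a_{ij}$ are analytic near the closed left half-plane and real on the real axis, and $\chi_i(0)=1$. The class contains integrating factor methods, ETD Runge--Kutta methods, splitting methods with Runge--Kutta substeps for $N$, and the usual implicit-explicit methods. By order $p$ we mean a local error $O(\dt^{p+1})$ for every fixed $L$ and smooth $N$.

We call \eqref{gen} \emph{irreducible} if no two of the first $s$ stages have the same coefficient functions, and for each $j\le s$ some $a_{ij}$ is not identically zero. Repeatedly merging equal stages and deleting unused ones makes any method irreducible without changing $u^{n+1}$.

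Let $\C^*$ be the supremum of the $r\ge0$ with the following property. For every norm on a finite dimensional real space, every $L$ satisfying \eqref{condL}, and every $C^\infty$ operator $N$ satisfying \eqref{condN}, we have $\|u^{n+1}\|\le\|u^n\|$ whenever $\dt\le r\DtFE$. Nothing is required of the internal stages.

Put $\mS(z)=(a_{ij}(z))$, $\mP(z)=(I+r\mS(z))^{-1}r\mS(z)$ and $P_{i0}(z)=((I+r\mS(z))^{-1}\chi(z))_i$. Then \eqref{gen} is equivalent to
\begin{equation}\label{genSO}
u^{(i)}=P_{i0}(\dt L)u^n+\sum_{1\le j<i}P_{ij}(\dt L)\Big(u^{(j)}+\frac{\dt}{r}N(u^{(j)})\Big),
\end{equation}
and we have the identities
\begin{equation}\label{ident}
\chi_i=P_{i0}+\sum_{1\le j<i}P_{ij}\chi_j,\qquad r\mS=\mP+r\mP\mS=\mP+r\mS\mP .
\end{equation}
By \eqref{ident}, the rows $(P_{i0},P_{i1},\dots,P_{is})$, $i\le s$, of an irreducible method are distinct, and for each $1\le j\le s$ some $P_{ij}$ is not identically zero.

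We use Bernstein's theorem \cite{Widder}: if a function is continuous on $(-\infty,0]$, and it and all its derivatives are non-negative on $(-\infty,0)$, then it equals $\int e^{tz}d\mu(t)$ for a unique finite non-negative measure $\mu$ on $[0,\infty)$. Its use for order barriers goes back to Bolley and Crouzeix \cite{BC}; see \cite{OvD} for positivity of exponential methods. The test problem in the next proof is modeled on the sharpness arguments of \cite{K91,Sp07}.

\begin{lem}\label{lem:am}
If \eqref{gen} is irreducible and $0<r<\C^*$, then there are finite non-negative measures $\mu_{ij}$ on $[0,\infty)$ such that $P_{ij}(z)=\int e^{tz}d\mu_{ij}(t)$ for $z\le0$ and $0\le j<i\le s+1$.
\end{lem}

\begin{proof}
Fix $\gamma>0$. Take $M$ so large that any two distinct functions among the $P_{ij}$ and $0$ differ at $-\gamma$ in a derivative of order less than $M$. Consider the space with basis $e_{j,k}$, $0\le j\le s$, $0\le k\le M$, and the $\ell^1$ norm. Let $Te_{j,k}=e_{j,\min(k+1,M)}$ and $L=\gamma(T-I)$. Since $\|T\|=1$, condition \eqref{condL} holds. For an analytic function $p$,
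\begin{equation}\label{pL}
p(L)e_{j,0}=\sum_{k<M}\frac{\gamma^k}{k!}p^{(k)}(-\gamma)\,e_{j,k}+\text{a multiple of }e_{j,M}.
\end{equation}
The coordinates of this vector sum to $p(0)$, because the sum of coordinates vanishes on the range of $L$. Hence $\theta_{ij}=\|P_{ij}(L)e_{j,0}\|\ge P_{ij}(0)$, with equality only if all coordinates are non-negative.

Set $\rho_0=1$, and define recursively $Y_i=\sum_{0\le j<i}\rho_jP_{ij}(L)e_{j,0}$ and $\rho_i=\|Y_i\|$. The summands have disjoint supports, so
\begin{equation}\label{rho}
\rho_i=\sum_{0\le j<i}\theta_{ij}\rho_j .
\end{equation}
Since $\sum_jP_{ij}(0)=1$, induction gives $\rho_i\ge1$. By \eqref{pL} and the choice of $M$, the vectors $Y_1,\dots,Y_s$ are distinct.

Choose smooth functions $0\le\beta_j\le1$ with disjoint supports and $\beta_j(Y_j)=1$. Choose linear functionals $\phi_j$ of norm one with $\phi_j(Y_j)=\rho_j$. Define
\[
N(y)=r\sum_{j=1}^s\beta_j(y)\big(\phi_j(y)e_{j,0}-y\big).
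\]
Then $y+N(y)/r$ is a convex combination of $y$ and a vector of norm at most $\|y\|$. So \eqref{condN} holds with $\DtFE=1/r$. Also $Y_j+N(Y_j)/r=\rho_je_{j,0}$. By \eqref{genSO}, one step with $\dt=1$ from $u^n=e_{0,0}$ has the stages $Y_i$. As $r<\C^*$, we conclude that $\rho_{s+1}=1$.

Whenever $\rho_i=1$, equation \eqref{rho} forces $\theta_{ij}=P_{ij}(0)$ for all $j$, and $\rho_j=1$ for all $j$ with $P_{ij}\not\equiv0$. By irreducibility and downward induction, every $\rho_i$ equals one. Thus $P_{ij}^{(k)}(-\gamma)\ge0$ for $k<M$. Since $\gamma$ is arbitrary and $M$ can be arbitrarily large, Bernstein's theorem applies.
\end{proof}

The hypothesis on $\chi_{s+1}$ in the following theorem holds for every method of order at least two, and for every method that is exact when $N=0$.

\begin{thm}\label{thm:char}
Let \eqref{gen} be irreducible, with $\chi_{s+1}(z)=e^z+O(z^3)$. Then $\C^*>0$ if and only if $\C(\mS(0))>0$ and there are numbers $d_i\ge0$ such that
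\begin{equation}\label{lawson}
\chi_i(z)=e^{d_iz},\qquad a_{ij}(z)=a_{ij}(0)e^{(d_i-d_j)z},\qquad d_j\le d_i\ \text{ whenever } a_{ij}(0)\ne0 .
\end{equation}
In that case $\C^*=\C(\mS(0))$, and for $\dt\le\C^*\DtFE$ all stages satisfy $\|u^{(i)}\|\le\|u^n\|$ in any convex functional for which \eqref{condL} and \eqref{condN} hold. If moreover the order is at least three, then the $d_i$ are the abscissas $c_i$ of $\mS(0)$.
\end{thm}

\begin{proof}
Sufficiency is the argument of \cite{IGG}, and does not use irreducibility. Assume \eqref{lawson}, and let $D(z)$ be the diagonal matrix with entries $e^{d_iz}$. Then $\mS(z)=D\mS(0)D^{-1}$, so
\begin{equation}\label{Pexp}
P_{i0}(z)=P_{i0}(0)e^{d_iz},\qquad P_{ij}(z)=P_{ij}(0)e^{(d_i-d_j)z}\quad(j\ge1).
\end{equation}
The matrix $\mP(0)$ is a polynomial in $\mS(0)$, so $P_{ij}(0)\ne0$ implies $d_j\le d_i$. For $r\le\C(\mS(0))$, formula \eqref{genSO} is therefore a convex combination of Euler steps for $N$ and of $u^n$, each followed by a forward flow of $L$. Induction on $i$ gives $\|u^{(i)}\|\le\|u^n\|$ for $\dt\le r\DtFE$.

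For necessity let $0<r<\C^*$. Lemma \ref{lem:am} gives $P_{ij}(0)\ge0$, so $r\le\C(\mS(0))$. By \eqref{ident}, $\chi_i(z)=\int e^{tz}d\nu_i(t)$ for the probability measures
\[
\nu_i=\mu_{i0}+\sum_{1\le j<i}\mu_{ij}*\nu_j .
\]
The hypothesis on $\chi_{s+1}$ says that $\nu_{s+1}$ has mean one and variance zero. So it is the unit mass at $d_{s+1}=1$.

Suppose that $\nu_i$ is the unit mass at $d_i$. Then $\mu_{i0}$ and all the $\mu_{ij}*\nu_j$ are concentrated at $d_i$. A convolution of two nonzero non-negative measures is concentrated at one point only if both factors are. Hence, if $\mu_{ij}\ne0$, then $\nu_j$ is the unit mass at some $d_j\in[0,d_i]$ and $\mu_{ij}$ is concentrated at $d_i-d_j$. By irreducibility, downward induction reaches every stage. This proves \eqref{Pexp} and $\chi_i=e^{d_iz}$, with $d_j\le d_i$ whenever $P_{ij}(0)\neq0$. Now \eqref{lawson} follows from $r\mS=\mP+\mP^2+\cdots$. The same series shows that every weight $b_j=a_{s+1,j}(0)$ is positive.

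Finally, apply the method with $Lu=(0,u_1,0)$, $N(u)=(0,-1,u_2^2)$ and $u^n=(1,0,0)$. The exact solution is constant. The second component of $u^{(j)}$ is $\dt(d_j-c_j)$, so the third component of $u^{n+1}$ is $\dt^3\sum_jb_j(d_j-c_j)^2$. Third order requires this to vanish, and so $d_j=c_j$.
\end{proof}

\begin{cor}\label{cor:opt}
For $p\ge2$, the supremum of $\C^*$ over all methods \eqref{gen} of order at least $p$ with at most $s$ stages is $\C^+_{s,p}$.
\end{cor}

\begin{proof}
An integrating factor method has the order of its Runge--Kutta method, so the supremum is at least $\C^+_{s,p}$. Conversely, take an irreducible method of order $p$ with $\C^*>0$. Setting $L=0$ shows that $\mS(0)$ has order $p$. For $p=2$ we get $\C^*\le\C_{s,2}=\C^+_{s,2}$. For $p\ge3$, sort the stages by $c_i=d_i\le1$, keeping the original order in case of ties. By \eqref{lawson} the sorted method is still explicit, so $\C^*=\C(\mS(0))\le\C^+_{s,p}$.
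\end{proof}

\begin{cor}\label{cor:etd}
If $\chi_{s+1}(z)=e^z$ and $\sum_ja_{s+1,j}(z)=(e^z-1)/z$, then $\C^*=0$. This covers every ETD Runge--Kutta method that is exact for constant $N$.
\end{cor}

\begin{proof}
Reduction does not change the sum. If $\C^*>0$, the sum equals $\sum_jb_je^{(1-d_j)z}$ with $b_j>0$ and $d_j\le1$. As $z\to-\infty$ this has a positive limit or decays exponentially, whereas $(e^z-1)/z\sim1/|z|$.
\end{proof}

\noindent{\bf Example:} The three stage Shu--Osher method has $\vc=(0,1,\frac12)$ and $a_{32}=\frac14$. Its integrating factor version therefore has $\C^*=0$, as the experiments in \cite{IGG} suggest. Strang splitting with Heun's method for $N$ has $\vc=(0,1)$, $d_1=d_2=\frac12$ and $\C^*=1$. So the last assertion of Theorem \ref{thm:char} does need order three.

\section{Formulating the optimization problem}\label{sec:opt}

By Corollary \ref{cor:opt} it remains to find $\C^+_{s,3}$ and $\C^+_{s,4}$. For this we read \eqref{SO} as a Markov chain. This dictionary was introduced in \cite{GGH,WYZ}, and the Poisson moments that appear below were used for linear problems in \cite{AH}. What we need in addition is a usable form of the nonlinear order conditions.

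Let $0<r\le\C(\mS)$. The chain moves from $i$ to $j<i$ with probability $P_{ij}$ and stops at $0$. Conversely, any such chain and any $r>0$ define a method with $\C\ge r$. Let $X_i$ be the number of stages in $\{1,\dots,i-1\}$ visited by the chain started at $i$, and put $X=X_{s+1}$. Since $r\mS=\mP+\mP^2+\cdots$, the chain started at $i$ visits $j$ with probability $ra_{ij}$. By the Markov property,
\begin{equation}\label{binom}
r^k(\mS^k\ve)_i=\E\binom{X_i}{k}.
\end{equation}
Let $x_j=rc_j$, $V_j$ and $W_j$ be the mean, the variance and the third central moment of $X_j$. For the chain started at $s+1$, let $\pi_j=rb_j$ be the probability of visiting $j$, and put
\[
\eta_j=\E[X\mid j\text{ is visited}]-\E X,\qquad \av{g}=\sum_{j=1}^s\pi_jg_j ,
\]
with $\eta_j=0$ if $\pi_j=0$. We write $\kappa_k$ for the $k$th cumulant of $X$.

\subsection{Order conditions}

\begin{lem}\label{lem:order}
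The method has order at least three if and only if
\begin{equation}\label{oc3}
\kappa_1=\kappa_2=\kappa_3=r,\qquad\av{V-x}=0 .
\end{equation}
It has order at least four if and only if, in addition,
\begin{equation}\label{oc4}
\kappa_4=r,\qquad\av{x(V-x)}=\av{W-x}=\av{\eta(V-x)}=0 .
\end{equation}
Order two implies $\av x=r^2/2$, and order three implies $\av{x^2}=r^3/3$.
\end{lem}

\begin{proof}
By \eqref{binom}, the conditions $\vb^T\mA^{k-1}\ve=1/k!$ for $k\le p$ say that $X$ has the first $p$ moments of a Poisson variable of mean $r$. Equivalently, $\kappa_1=\dots=\kappa_p=r$. Also by \eqref{binom},
\[
V-x=r^2(2\mA\vc-\vc\cdot\vc),\qquad W-3V+2x=r^3(6\mA^2\vc-6\,\vc\cdot\mA\vc+2\,\vc\cdot\vc\cdot\vc).
\]
Given $\vb^T\mA\vc=\frac16$, the condition $\vb^T(\vc\cdot\vc)=\frac13$ is thus $\av{V-x}=0$. Given also $\vb^T\mA^2\vc=\frac1{24}$, the pair $\vb^T(\vc\cdot\mA\vc)=\frac18$, $\vb^T(\vc\cdot\vc\cdot\vc)=\frac14$ is equivalent to $\av{x(V-x)}=\av{W-x}=0$.

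The remaining condition $\vb^T\mA(\vc\cdot\vc)=\frac1{12}$ becomes $\vb^T\mA(V-x)=0$. Now $r^2(\vb^T\mA)_j$ is $\pi_j$ times the expected number of stages visited before $j$, given that $j$ is visited. It therefore equals $\pi_j(r+\eta_j-1-x_j)$. In view of the other conditions, what is left is $\av{\eta(V-x)}=0$. The last sentence restates $\vb^T\vc=\frac12$ and $\vb^T(\vc\cdot\vc)=\frac13$.
\end{proof}

\section{Optimal and nearly optimal methods}\label{sec:methods}

\subsection{Blocks with one bypass}

Our methods consist of Euler steps that are occasionally averaged with an earlier stage. The third order methods of \cite{Ke08} do this once. The nine stage third order method of \cite{IGG} spreads the averaging over three stages, so that the abscissa pauses instead of dropping. The following construction generalizes that pattern.

Let $\mu_0\le\mu_1\le\dots\le\mu_M$ be measures on the non-negative integers, with total masses $|\mu_i|$. Assume that $\mu_0$ is a positive mass at $0$, that $|\mu_M|=1$, and that the increments $\sigma_i=\mu_i-\mu_{i-1}$ satisfy
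\begin{equation}\label{one}
\sigma_i(j)>0\quad\Longrightarrow\quad1\le j\le i\ \text{ and }\ \mu_{i-j}=\mu_0 .
\end{equation}
The associated \emph{block} has stages $y_0,\dots,y_{M-1}$ and output $y_M$, where
\begin{equation}\label{block}
y_i=\frac1{|\mu_i|}\Big(|\mu_{i-1}|\,\FE(y_{i-1})+\sum_j\sigma_i(j)\,y_{i-j}\Big).
\end{equation}
We call a term of the sum a \emph{bypass} of length $j$. By \eqref{one} it uses $y_{i-j}=\FE^{i-j}(y_0)$, so \eqref{block} is of the form \eqref{SO}. Within a block we index $X_i,x_i,\pi_i,\eta_i$ like the $y_i$.

\begin{lem}\label{lem:block}
The variable $i-X_i$ has law $\mu_i/|\mu_i|$. If $\delta_i$ is its mean, then $x_i=i-\delta_i$, so the abscissas are non-decreasing when $\delta_i-\delta_{i-1}\le1$ for all $i$. If $i<M$ and $\mu_i\ne\mu_0$, then $\pi_i=|\mu_i|$ and $\eta_i=\delta_M-\delta_i$.
\end{lem}

\begin{proof}
With probability $|\mu_{i-1}|/|\mu_i|$ we have $X_i=1+X_{i-1}$, and with probability $\sigma_i(j)/|\mu_i|$ we have $X_i=i-j$. The first claim follows by induction. If $\mu_i\ne\mu_0$, then by \eqref{one} any bypass taken from $y_{i+1},\dots,y_M$ jumps over $y_i$. The probability that none is taken telescopes to $|\mu_i|$, and on that event $X_M=M-i+X_i$.
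\end{proof}

\subsection{Optimal third order methods}

For $s\ge6$ put $\ell=\lceil2\sqrt s\,\rceil-2$ and $k=s-\ell-1$, and define
\[
q(r)=(s-r)\big((r-k)^2+k\big)-2r(r-k).
\]
The upper bound in the next theorem is Kraaijevanger's bound for linear problems \cite{K86}. We include its short proof.

\begin{thm}\label{thm:three}
For $s\ge6$ the cubic $q$ has exactly one real root $R_s$, and $|R_s-(s-\sqrt s)|<\frac12$. For $s=6$ and for every $s\ge8$,
\[
\C^+_{s,3}=\C_{s,3}=R_s ,
\]
and the optimum is attained by a single block.
\end{thm}

\begin{proof}
{\bf The upper bound.} We have $\ell\ge3$, $k\ge2$, and $(\ell+1)^2<4s\le(\ell+2)^2$. The last two inequalities are equivalent to $(\ell-1)^2<4k+4$ and $4k\le\ell^2$. Write $m=r-k$ and $a=s-r=\ell+1-m$. Then
\[
q'=-3m^2+2(\ell-1)m-3k<0,
\]
because $(\ell-1)^2<9k$. At $m=\ell/2$ we find $q=(m-1)(m^2-k)\ge0$. At $m=(\ell+1)/2$ we find $q=m((m-1)^2-k-1)<0$. So there is exactly one real root, and at this root
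\begin{equation}\label{am}
\tfrac{\ell}{2}\le m<\tfrac{\ell+1}2<a\le\tfrac\ell2+1 .
\end{equation}
Since $\sqrt s$ also lies in $(\frac{\ell+1}2,\frac\ell2+1]$, we have $|a-\sqrt s|<\frac12$.

For a third order method with $\C\ge r$, the variable $X$ takes values in $\{0,\dots,s\}$ and has the first three Poisson moments. Hence
\begin{equation}\label{qE}
q(r)=\E\big[(s-X)(X-k)(X-k-1)\big]\ge0,
\end{equation}
and $\C_{s,3}\le R_s$.

{\bf The law of $X$.} From now on $r=R_s$. The weights on $\{0,\ell,\ell+1\}$ with total mass one, mean $a$ and variance $r$ are
\[
w_0=\frac{m^2+k}{\ell(\ell+1)},\qquad w_\ell=\frac{am-r}{\ell},\qquad w_{\ell+1}=\frac{r-a(m-1)}{\ell+1}.
\]
The equation $q(r)=0$ can be written as $(m-1)(am-r)=r(m+1-a)$, and also as $m(r-a(m-1))=r(a-m)$. So the weights are non-negative by \eqref{am}. If $s-X$ has this law, then $\kappa_1=\kappa_2=r$. The cubic in the expectation \eqref{qE} then vanishes on the support of $X$, and its Poisson expectation is $q(r)=0$. Hence $\kappa_3=r$ as well.

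{\bf A family of blocks.} Start from the mass $w_0$ at $0$. Add mass continuously at $\ell$ until it reaches $w_\ell$, and then at $\ell+1$ until it reaches $w_{\ell+1}$. The mean $\delta$ of the normalized measure increases from $0$ to $a$. Let $\mu(\delta)$ be the measure with mean $\delta$, and let $g(\delta)$ be $|\mu(\delta)|$ times the variance of the normalized measure. While mass is added at $j$ we have $g'=|\mu|(j-\delta)$, and this quantity stays constant. The two slopes are $w_0\ell$ and $m=w_0(\ell+1)+w_\ell$. Therefore
\[
g(\delta)=\max\{w_0\ell\,\delta,\ r-m(a-\delta)\},
\]
and the second phase begins at $\delta^*=(am-r)/(m-w_0\ell)$.

For a real parameter $z$ with $\ell-\min(1,\delta^*)\le z\le r$, define
\[
\delta_i=\min\{a,(i-z)_+\},\qquad\mu_i=\mu(\delta_i),\qquad0\le i\le s .
\]
Then $\delta_0=0$ and $\delta_s=a$. We check \eqref{one}. A bypass of length $\ell$ at $i$ requires $z<i<z+\delta^*+1$. One of length $\ell+1$ requires $z+\delta^*<i<z+a+1$. In both cases the length $j$ satisfies $0\le i-j\le z$, provided that $\delta^*\le\ell-1$ and $a\le\ell$. These two inequalities follow from \eqref{am} and $\delta^*\le a$ when $\ell\ge4$, and from Table \ref{tab} when $s=6$.

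By Lemma \ref{lem:block} the block has non-decreasing abscissas, $s-X$ has the law above, and
\[
\av V=\Phi(z):=\sum_{i=0}^{s-1}g(\delta_i).
\]
By Lemma \ref{lem:order} it has order three as soon as $\Phi(z)=r^2/2$.

{\bf The choice of $z$.} The function $\Phi$ is continuous. We use the elementary bound $\sum_{j\ge1}(a-j)_+\le\frac12(a-\frac12)^2$. Since $g$ is convex, $g(\delta)\le r\delta/a$. Since also $a\le m+1\le r$, we get $\Phi(r)\le ra/2\le r^2/2$. It remains to find an admissible $z_0$ with $\Phi(z_0)\ge r^2/2$.

Put $\beta=(\ell+1)/2$. By \eqref{am} and $r=k+m$,
\[
\Phi(\ell)-\frac{r^2}2\ \ge\ kr-\frac m2\Big(a-\frac12\Big)^2-\frac{r^2}{2}\ \ge\ \frac{k^2-\beta^2-\beta^3}{2}.
\]
For $s\ge21$ we have $\beta\ge\frac92$ and $k>\beta(\beta-2)$, so $k^2\ge\beta^2+\beta^3$. The same inequality holds by inspection for $s=12$ and $15\le s\le20$. It implies $\ell\le k\le r$, so in all these cases $z_0=\ell$ works. The seven remaining cases are in Table \ref{tab}.
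\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{|c|cccccc|}\hline
$s$&$\ell$&$R_s$&$\delta^*$&$z_0$&$\Phi(z_0)$&$R_s^2/2$\\ \hline
6&3&3.5184&0.565&2.44&6.24&6.19\\
8&4&5.1071&1.597&3&14.93&13.04\\
9&4&6&0&4&18&18\\
10&5&6.7853&2.627&4&25.64&23.02\\
11&5&7.6318&1.914&4&35.58&29.12\\
13&6&9.3619&3.223&5&52.28&43.82\\
14&6&10.2117&2.649&6&55.95&52.14\\ \hline
\end{tabular}
\caption{The small cases of Theorem \ref{thm:three}. The row $s=9$ is exact.}\label{tab}
\end{table}

The values of $R_s$ for $s=6,8,9,10$ agree with the numerically optimized coefficients in \cite{IGG}.

\medskip
\noindent{\bf Example:} For $s=n^2$ with $n\ge3$ we get $r=n^2-n$, $g(\delta)=(n-1)\delta$ and $z=(n^2-1)/2$. With $\delta_i=\min\{n,(i-z)_+\}$ and $y_0=u^n$, an optimal method is
\[
y_i=(1-\gamma_i)\,\FE(y_{i-1})+\gamma_i\,y_{i-2n+1},\qquad\gamma_i=\frac{\delta_i-\delta_{i-1}}{2n-1-\delta_{i-1}},\qquad1\le i\le s .
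\]
For $n=3$ this is the nine stage method of \cite{IGG}. For $n=4$ it has $\C=12$, and the nonzero $\gamma_i$ are $\gamma_8,\dots,\gamma_{12}=\frac1{14},\frac2{13},\frac2{11},\frac29,\frac17$.

\subsection{Fourth order methods with many stages}

\begin{thm}\label{thm:four}
For all sufficiently large $s$, $\ \C^+_{s,4}\ge s-1.386\sqrt s$.
\end{thm}

\begin{proof}
We use three short blocks, placed at the nodes of Simpson's rule.

{\bf One block.} Fix $a,m>0$ with $a+m<1.9$, and fix $0<\theta<1$. Let $D(\tau)$ be the continuous function that vanishes for $\tau\le0$, rises with slope one to $a/2$, stays constant on an interval of length $\theta m$, rises with slope one to $a$, and then stays constant. Let $\rho$ be the probability measure on two consecutive integers that has mean $(a+m)\sqrt s$. Let $\mathbf 1_0$ be the unit mass at $0$. Put $M=\lceil4\sqrt s\,\rceil$, $i_0=\lceil2\sqrt s\,\rceil$, and
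\[
D_i=D\Big(\frac{i-i_0}{\sqrt s}\Big),\qquad\mu_i=\frac m{a+m}\Big(\mathbf 1_0+\frac{D_i}{a+m-D_i}\,\rho\Big),\qquad 0\le i\le M.
\]
Bypasses occur only for $i_0<i<i_0+(a+\theta m)\sqrt s+1$. Since $\theta<1$, for large $s$ they all land in $\{1,\dots,i_0\}$, so \eqref{one} holds. The last step of the block is a plain Euler step. We have $|\mu_i|=m/(a+m-D_i)$ and $\delta_i=\sqrt s\,D_i$. Hence the abscissas are non-decreasing, and $V_i=sD_i(a+m-D_i)+O(1)$.

Up to $O(s^{-1/2})$, the variable $(X_M-\E X_M)/\sqrt s$ equals $a$ with probability $m/(a+m)$ and $-m$ otherwise. Its second, third and fourth cumulants thus tend to
\[
v=am,\qquad w=am(a-m),\qquad w^2/v-2v^2 .
\]
The pair $(a,m)$ is a smooth function of $(v,w)$ for $v>0$. The product $\pi_i\eta_i$ is the covariance of $X_M$ with the indicator of a visit to $y_i$, so $\sum_i\pi_i\eta_i$ is the variance of $X_M$. Together with Lemma \ref{lem:block}, this gives
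\begin{equation}\label{loc}
\frac1s\sum_i\pi_i\eta_i\to v,\qquad\frac1{s^2}\sum_i\pi_i\eta_iV_i\to m\int D(a-D)\,d\tau=\frac{va^2}6+\frac{\theta v^2}4 .
\end{equation}

{\bf The method.} Take three such blocks, with parameters $(v_k,w_k)$ and a common $\theta$. Put the first at the start, the second after $\lfloor s/2\rfloor$ stages, and the third at the end. Fill the gaps with Euler steps, to make $s$ stages in all. The blocks sit at the relative times $(t_1,t_2,t_3)=(0,\frac12,1)$. If $y$ is the result, set
\[
u^{n+1}=(1-\varepsilon)y+\varepsilon u^n,\qquad\varepsilon=\omega/s^2,
\]
where $\omega>0$ is one more parameter. Define $r$ to be $\E X$. Then
\begin{equation}\label{rval}
r=(1-\varepsilon)\big(s-(a_1+a_2+a_3)\sqrt s\,\big).
\end{equation}
The last stage has $x=r/(1-\varepsilon)-1\le r$ for large $s$. So the method has $c_1\le\dots\le c_s\le1$ and $\C\ge r$.

{\bf The order conditions.} Seven conditions of Lemma \ref{lem:order} remain. We claim that as $s\to\infty$, locally uniformly in the parameters,
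\begin{align*}
s^{-1}(\kappa_2-r)&\to H_1=\textstyle\sum v_k-1,\\
s^{-2}\av{V-x}&\to H_2=\textstyle\sum v_k(1-t_k)-\frac12,\\
s^{-3}\av{x(V-x)}&\to H_3=\textstyle\frac12\sum v_k(1-t_k^2)-\frac13,\\
s^{-3/2}(\kappa_3-r)&\to H_4=\textstyle\sum w_k,\\
s^{-5/2}\av{W-x}&\to H_5=\textstyle\sum w_k(1-t_k),\\
s^{-2}\av{\eta(V-x)}&\to H_6=\textstyle\sum_k\big[\frac16v_ka_k^2+\frac14\theta v_k^2+v_k\big(\sum_{l<k}v_l-t_k\big)\big],\\
s^{-2}(\kappa_4-r)&\to H_7=\textstyle\sum(w_k^2/v_k-2v_k^2)+\omega .
\end{align*}
To see this, first take $\varepsilon=0$. The numbers of stages visited in different blocks are independent, so their cumulants add. This gives $H_1$, $H_4$ and $H_7$ without the term $\omega$.

Outside the blocks we have $\pi_j=1$, $\eta_j=0$ and $x_j=j+O(\sqrt s)$. There $V_j/s$ and $W_j/s^{3/2}$ tend to the sums of the $v_k$ and of the $w_k$ over the preceding blocks. The blocks contain only $O(\sqrt s)$ stages, with $V_j=O(s)$ and $W_j=O(s^{3/2})$. Riemann sums now give $H_2$, $H_3$ and $H_5$.

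Inside block $k$ we have $x_j=t_ks+O(\sqrt s)$ and $\eta_j=O(\sqrt s)$. The variance $V_j$ is the variance within the block plus $s(\sum_{l<k}v_l+o(1))$. So $H_6$ follows from \eqref{loc}.

Finally, the averaging with $u^n$ multiplies each $\pi_j$ by $1-\varepsilon$ and changes $r$ and the $\eta_j$ by $O(1/s)$. It changes the $p$th central moment of $X$ by $\varepsilon(-r)^p+o(s^{p/2})$ for $p=2,3,4$. Its only effect on the limits is the term $\omega$ in $H_7$.

{\bf A zero of the limit.} Let $d=11\sqrt2/36$, and take
\[
(v_1,v_2,v_3)=(\tfrac16,\tfrac23,\tfrac16),\qquad(w_1,w_2,w_3)=(-\tfrac d3,\tfrac{2d}3,-\tfrac d3).
\]
Then $H_1=\dots=H_5=0$, and
\[
a_2=\tfrac{3\sqrt2}4,\qquad m_2=\tfrac{4\sqrt2}9,\qquad a_1=a_3=\sqrt{d^2+\tfrac16}-d=0.1623\ldots,\qquad m_1=m_3=a_1+2d .
\]
Thus $a_k+m_k<1.9$ and $a_1+a_2+a_3=1.3853\ldots$. The last two equations become
\[
H_6=\tfrac18+\tfrac1{18}a_1^2+\tfrac18\theta-\tfrac14=0,\qquad H_7=2d^2-1+\omega=0.
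\]
Their solutions $\theta=1-\frac49a_1^2\in(0,1)$ and $\omega=1-2d^2>0$ are admissible.

{\bf Exact solutions.} Keep $w_2$ fixed and let $\zeta=(v_1,v_2,v_3,w_1,w_3,\theta,\omega)$. Call the zero just found $\zeta_0$. The Jacobian $J_0$ of $H$ at $\zeta_0$ is block triangular, for the groups of variables $(v_1,v_2,v_3)$, $(w_1,w_3)$, $\theta$, $\omega$. Its diagonal blocks are invertible, because the $t_k$ are distinct, $\partial_\theta H_6=\frac18$ and $\partial_\omega H_7=1$.

Choose a closed ball $B$ about $\zeta_0$ so small that its points are admissible, $\sum a_k<1.3855$ on $B$, and $|\zeta-\zeta_0-J_0^{-1}H(\zeta)|\le\frac12|\zeta-\zeta_0|$ on $B$. Let $H^{(s)}(\zeta)$ be the vector of the seven scaled quantities on the left above. It is continuous in $\zeta$ and tends to $H$ uniformly on $B$. For large $s$ the map $\zeta\mapsto\zeta-J_0^{-1}H^{(s)}(\zeta)$ therefore sends $B$ into itself. By Brouwer's theorem $H^{(s)}$ has a zero in $B$. The corresponding method has order four, and \eqref{rval} gives the bound.
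\end{proof}

\subsection{An upper bound for fourth order methods}

For linear problems the optimal fourth order coefficient is $s-\sqrt s+O(1)$ \cite{K86,AH}. We now show that the nonlinear order conditions raise the constant in front of $\sqrt s$, nearly to the value in Theorem \ref{thm:four}. The reason is that the variance of $X$ must be distributed over the time-step like the weights of a quadrature rule of degree two. We first prove the inequality for such rules that we need. Put
\[
\varphi(m,\lambda)=2\sqrt{\lambda(1-\lambda m)},\qquad G(m,\lambda)=m\,\varphi(m,\lambda).
\]
The function $\varphi$ is decreasing in $m$ and concave in $\lambda$, and $G$ is concave in $m$.

\begin{lem}\label{lem:quad}
Let $\nu$ be a probability measure on $[-1,1]$ with $\int y\,d\nu=0$ and $\int y^2d\nu=\frac13$, and let $m(y)=\nu(\{y\})$. There is a positive affine function $\lambda$ on $[-1,1]$ such that $\sup_y\lambda(y)m(y)<1$ and
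\[
J=\int\varphi\big(m(y),\lambda(y)\big)\,d\nu(y)>1.35 .
\]
\end{lem}

\begin{proof}
Let $v=\max_ym(y)$.

[{\bf Case (a):} $v\le0.64$.] Take $\lambda\equiv0.9$. If $v\le\frac12$, then $J\ge\varphi(\frac12,0.9)>1.4$. Otherwise all other atoms have mass at most $1-v$, and concavity gives
\[
J\ge G(v,0.9)+G(1-v,0.9)\ge G(0.64,0.9)+G(0.36,0.9)>1.352 .
\]

[{\bf Case (b):} $v>0.64$.] By symmetry we may assume that the largest atom is at $y_1\ge0$. Let $z=vy_1$, and let $\nu'$ be $\nu$ with this atom removed. Put
\[
u_\pm=\int\frac{1\pm y}2\,d\nu'=\frac{1-v\mp z}2,\qquad\epsilon=\int(1-y^2)\,d\nu'=\frac23-v+\frac{z^2}v .
\]
The inequality $\epsilon\ge0$ gives $v\le\frac13+(\frac19+z^2)^{1/2}$, and the right side is convex in $z$. The Cauchy--Schwarz inequality for $\nu'$ gives $z^2/v\le(1-v)/3$. Since $z^2/v\ge\frac23z-\frac19v$, it follows that $v+3z\le\frac32$. Hence $(v,z)$ lies in the pentagon with vertices
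\[
Q_1=(0.64,0),\quad Q_2=(\tfrac23,0),\quad Q_3=(\tfrac{25}{36},\tfrac5{36}),\quad Q_4=(\tfrac34,\tfrac14),\quad Q_5=(0.64,\tfrac{43}{150}).
\]
Specify $\lambda$ by $\lambda_\pm=\lambda(\pm1)$. Take $(\lambda_-,\lambda_+)=(1.2,0.65)$ in the quadrilateral $Q_1Q_2Q_3Q_5$, and $(1.6,0.3)$ in the triangle $Q_3Q_4Q_5$. Then $\lambda(y_1)v\le0.95$, and $\lambda(y)m(y)\le1.6\cdot0.36$ for $y\ne y_1$.

For $y\ne y_1$ we have $m(y)\le0.36$ and $m(y)\frac{1\pm y}2\le u_\pm$. Therefore $m(y)\le u_\pm+0.18(1\mp y)$. Let $K_\pm$ be the maximum of $|\partial_m\varphi(m,\lambda_\pm)|$ over $0\le m\le0.36$. Both choices of $\lambda$ give $K_-+K_+<3.3$. Concavity in $\lambda$ then yields
\[
\varphi(m(y),\lambda(y))\ge\frac{1-y}2\varphi(u_-,\lambda_-)+\frac{1+y}2\varphi(u_+,\lambda_+)-0.3\,(1-y^2).
\]
Integrating against $\nu'$ and adding the largest atom, we obtain
\[
J\ge\Gamma(v,z):=G\big(v,\lambda(z/v)\big)+G(u_-,\lambda_-)+G(u_+,\lambda_+)-0.3\,\epsilon .
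\]
The first term equals $2\sqrt{v\,h(1-h)}$, where $h=v\lambda(z/v)$ is linear in $(v,z)$. It is a geometric mean of non-negative concave functions, and so is concave. The other three terms are concave too. It is therefore enough to evaluate $\Gamma$ at the vertices. Rounded down, the values are
\[
\begin{array}{|c|ccccc|}\hline
(\lambda_-,\lambda_+)&Q_1&Q_2&Q_3&Q_4&Q_5\\ \hline
(1.2,\,0.65)&1.400&1.374&1.362&&1.365\\
(1.6,\,0.3)&&&1.366&1.351&1.351\\ \hline
\end{array}
\]
and all of them exceed $1.35$.
\end{proof}

\begin{thm}\label{thm:upper}
For all sufficiently large $s$, $\ \C_{s,4}\le s-1.35\sqrt s$.
\end{thm}

\begin{proof}
Suppose that for infinitely many $s$ there is an $s$-stage fourth order method with $\C\ge r:=s-1.35\sqrt s$. Consider its chain for this $r$, started at $s+1$. For real $t$, let $\sqrt s\,\Lambda(t)$ be the number of stages $j\in\{1,\dots,s\}$ with $j\le ts$ that are not visited. Then
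\[
0\le\Lambda(t)\le\Lambda(1)=(s-X)/\sqrt s .
\]
By Lemma \ref{lem:order}, $\Lambda(1)$ has mean $1.35$ and its fourth moment is bounded uniformly in $s$.

The moments of $\Lambda(t)$ are non-decreasing in $t$. By Helly's selection theorem we may pass to a subsequence along which the first three converge for every $t$. Denote the limits of the mean, the variance and the third central moment by $\alpha(t)$, $\mathcal V(t)$ and $-\mathcal W(t)$. These functions have bounded variation and vanish for $t\le0$. For $t\ge1$ they equal $1.35$, $1$ and $0$.

{\bf The order conditions in the limit.} Call a stage $j$ \emph{good} if $\pi_j\ge1-s^{-1/4}$. Since $\sum_j(1-\pi_j)=1.35\sqrt s$, only $O(s^{3/4})$ stages are not good. By H\"older's inequality and the fourth moment bound, conditioning on a visit to a good stage changes joint moments of the $\Lambda(t)$ of degree at most three by $o(1)$, uniformly.

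Given a visit to $j$, the variable $j-1-\sqrt s\,\Lambda(j/s)$ has the law of $X_j$. So for good $j$ we have $x_j=j+O(\sqrt s)$, while $V_j/s$ and $-W_j/s^{3/2}$ differ by $o(1)$ from the variance and the third central moment of $\Lambda(j/s)$. For every $j$ we have $x_j\le s$, $\pi_jV_j=O(s)$ and $\pi_jW_j=O(s^{3/2})$. Hence the stages that are not good are negligible in the relations
\[
\av V=r^2/2,\qquad\av{xV}=r^3/3,\qquad\av W=r^2/2
\]
of Lemma \ref{lem:order}. Divide these by $s^2$, $s^3$ and $s^{5/2}$. Bounded convergence gives
\begin{equation}\label{lim}
\int_0^1\mathcal V\,dt=\frac12,\qquad\int_0^1t\,\mathcal V\,dt=\frac13,\qquad\int_0^1\mathcal W\,dt=0 .
\end{equation}

{\bf Increments.} Let $I=(t,t']$ be an interval at whose endpoints $\alpha$, $\mathcal V$ and $\mathcal W$ are continuous. Let $\alpha_I,v_I,w_I$ be their increments over $I$. We claim that $\alpha_I$, $v_I$ and $-w_I$ are the limits of the first three cumulants of the non-negative variable $\Lambda(t')-\Lambda(t)$.

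This is clear unless $0<t<1$. In that case choose good stages $j$ with $j/s\to t$. By the continuity of $\alpha$, the difference $\Lambda(j/s)-\Lambda(t)$ tends to zero in $L^1$. Being bounded in $L^4$, it tends to zero in $L^3$. Given a visit to $j$, the variables $\Lambda(j/s)$ and $\Lambda(t')-\Lambda(j/s)$ are independent by the Markov property. So the first three cumulants add up to an error $o(1)$, which proves the claim.

In particular $v_I\ge0$, so $\nu=d\mathcal V$ is a probability measure on $[0,1]$. Integration by parts in \eqref{lim} shows that
\[
\int t\,d\nu=\tfrac12,\qquad\int t^2d\nu=\tfrac13,\qquad\int\lambda\,d\mathcal W=0\quad\text{for every affine }\lambda .
\]

Let $Z\ge0$ have mean $a>0$, variance $v$ and third central moment $-w$. The inequality $(\E Z^2)^2\le\E Z\,\E Z^3$ reads $w\le av-v^2/a$. For $\lambda>0$ with $\lambda v<1$ it follows that
\[
a-\lambda w\ge a(1-\lambda v)+\lambda v^2/a\ge v\,\varphi(v,\lambda).
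\]
The outer inequality is trivial when $a=0$. Passing to the limit,
\begin{equation}\label{key}
\alpha_I-\lambda w_I\ge v_I\,\varphi(v_I,\lambda)\qquad\text{whenever }\lambda>0,\ \lambda v_I<1 .
\end{equation}

{\bf Conclusion.} Let $\lambda(t)$ be the function given by Lemma \ref{lem:quad} after the substitution $y=2t-1$. Cover $[0,1]$ by consecutive intervals $I$ as above, and pick $t_I\in I\cap[0,1]$. Since $\sup_t\lambda(t)\nu(\{t\})<1$, compactness gives $\lambda(t_I)v_I<1$ for all $I$ once the mesh is small. Sum \eqref{key} with $\lambda=\lambda(t_I)$, and let the mesh tend to zero. The left side tends to $1.35-\int\lambda\,d\mathcal W=1.35$. The mass of the interval containing a point $t$ tends to $\nu(\{t\})$, so by bounded convergence the right side tends to $J>1.35$. This is a contradiction.
\end{proof}

\begin{rmk}
Theorems \ref{thm:four} and \ref{thm:upper} give $\C^+_{s,4}/s\to1$ and, for large $s$, $\C_{s,4}-\C^+_{s,4}\le0.036\sqrt s$. The relative loss from ordering the abscissas, which exceeds ten percent in the ten stage computations of \cite{IGG}, thus tends to zero. So does the relative gain in time-step from using the optimal explicit SSP methods with downwinding, as in \cite{IGGdown}.
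\end{rmk}

\section{Conclusions}\label{sec:concl}

The sufficient condition of \cite{IGG} is also necessary. Among all methods \eqref{gen} of order at least three, the only SSP ones are, up to redundant stages and relabeling, integrating factor methods with non-decreasing abscissas. Their SSP coefficient is exactly that of the underlying Runge--Kutta method. The best coefficient with $s$ stages is $R_s$ at order three, for $s=6$ and $s\ge8$. At order four it lies between $s-1.386\sqrt s$ and $s-1.35\sqrt s$ for large $s$.

We have not determined $\C^+_{s,3}$ for $s=4,5,7$, where the numerical optima of \cite{IGG} lie below the linear bound. At order four we have not shown that $(s-\C^+_{s,4})/\sqrt s$ converges, and our proofs give no explicit threshold for $s$. All statements about order concern the classical order. We have not studied error constants or order reduction for stiff $L$.

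\begin{thebibliography}{99}

\bibitem{AH} {\sc R. Ait-Haddou}, {\em Computation of optimal linear strong stability preserving methods via adaptive spectral transformations of Poisson--Charlier measures}, Journal of Scientific Computing, 88 (2021).

\bibitem{BC} {\sc C. Bolley and M. Crouzeix}, {\em Conservation de la positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution paraboliques}, RAIRO Analyse Num\'erique, 12 (1978), pp.~237--245.

\bibitem{CM} {\sc S. Cox and P. Matthews}, {\em Exponential time differencing for stiff systems}, Journal of Computational Physics, 176 (2002), pp.~430--455.

\bibitem{FS04} {\sc L. Ferracina and M. N. Spijker}, {\em Stepsize restrictions for the total-variation-diminishing property in general Runge--Kutta methods}, SIAM Journal on Numerical Analysis, 42 (2004), pp.~1073--1093.

\bibitem{GGH} {\sc S. Gottlieb, Z. Grant, L. Horesh, L. L\'oczi, A. Shinnar and B. Trager}, {\em A stability order barrier and SSP bound for Runge--Kutta methods with non-negative coefficients: AI-assisted proofs}, arXiv:2611.07981 (2026).

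\bibitem{GKS} {\sc S. Gottlieb, D. I. Ketcheson and C.-W. Shu}, {\em Strong Stability Preserving Runge--Kutta and Multistep Time Discretizations}, World Scientific, 2011.

\bibitem{IGG} {\sc L. Isherwood, Z. J. Grant and S. Gottlieb}, {\em Strong stability preserving integrating factor Runge--Kutta methods}, arXiv:1708.02595 (2017).

\bibitem{IGGdown} {\sc L. Isherwood, Z. J. Grant and S. Gottlieb}, {\em Downwinding for preserving strong stability in explicit integrating factor Runge--Kutta methods}, arXiv:1810.04800 (2018).

\bibitem{IGGtwo} {\sc L. Isherwood, Z. J. Grant and S. Gottlieb}, {\em Strong stability preserving integrating factor two-step Runge--Kutta methods}, arXiv:1904.07194 (2019).

\bibitem{JLQY} {\sc L. Ju, X. Li, Z. Qiao and J. Yang}, {\em Maximum bound principle preserving integrating factor Runge--Kutta methods for semilinear parabolic equations}, arXiv:2010.12165 (2020).

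\bibitem{Ke08} {\sc D. I. Ketcheson}, {\em Highly efficient strong stability preserving Runge--Kutta methods with low-storage implementations}, SIAM Journal on Scientific Computing, 30 (2008), pp.~2113--2136.

\bibitem{K86} {\sc J. F. B. M. Kraaijevanger}, {\em Absolute monotonicity of polynomials occurring in the numerical solution of initial value problems}, Numerische Mathematik, 48 (1986), pp.~303--322.

\bibitem{K91} {\sc J. F. B. M. Kraaijevanger}, {\em Contractivity of Runge--Kutta methods}, BIT, 31 (1991), pp.~482--528.

\bibitem{Lawson} {\sc J. D. Lawson}, {\em Generalized Runge--Kutta processes for stable systems with large Lipschitz constants}, SIAM Journal on Numerical Analysis, 4 (1967), pp.~372--380.

\bibitem{OvD} {\sc A. Ostermann and M. Van Daele}, {\em Positivity of exponential Runge--Kutta methods}, BIT, 47 (2007), pp.~419--426.

\bibitem{SO88} {\sc C.-W. Shu and S. Osher}, {\em Efficient implementation of essentially non-oscillatory shock-capturing schemes}, Journal of Computational Physics, 77 (1988), pp.~439--471.

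\bibitem{Sp07} {\sc M. N. Spijker}, {\em Stepsize conditions for general monotonicity in numerical initial value problems}, SIAM Journal on Numerical Analysis, 45 (2007), pp.~1226--1245.

\bibitem{WYZ} {\sc Z. Weng, H. Yu and Q. Zhu}, {\em Phase-type representations for strong stability preserving Runge--Kutta methods}, arXiv:2610.37425 (2026).

\bibitem{Widder} {\sc D. V. Widder}, {\em The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}
\end{document}
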